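\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
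\newcommand{\fm}{\mathfrak{m}}
\newcommand{\aQp}{\overline{\mathbb{Q}}_p}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\Rloc}{R^{\mathrm{loc}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Residually $S_5$ Galois representations\\ and patching over a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Khare--Thorne automorphy lifting theorem for two-dimensional Galois representations of weight $2$ over a totally real field, for every odd prime $p$. In the exceptional case, where $p=5$ and the projective residual image is $S_5$, one dual Selmer class survives every choice of Taylor--Wiles primes. We show that, for well-chosen primes, the resulting extra variable comes with a relation whose quadratic part has rank at least $3$. This relation defines an irreducible hypersurface, to which the usual patching argument applies. We also construct ordinary and Steinberg automorphic liftings without leaving $\GL_2$.
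\end{abstract}

\tableofcontents

\section{Introduction}

Fix a totally real field $F$ and an odd prime $p$. An automorphy lifting theorem deduces the automorphy of a geometric $p$-adic representation of $G_F$ from that of its reduction modulo $p$. This paper gives a new proof of the following theorem of Khare and Thorne \cite[Theorem 1.1]{KT}.

\begin{theorem}\label{main}
Let $\rho:G_F\to\GL_2(\aQp)$ be continuous, and assume the following.
\begin{enumerate}
\item Only finitely many places ramify in $\rho$.
\item $\rho$ is de Rham at the places above $p$, and $\mathrm{HT}_\tau(\rho)=\{0,1\}$ for all $\tau:F\hookrightarrow\aQp$.
\item $\rhobar|_{G_{F(\zeta_p)}}$ is irreducible, and $\rhobar$ is the residual representation of a cuspidal automorphic representation of $\GL_2(\A_F)$ of weight $2$.
\end{enumerate}
Then $\rho\cong r_\iota(\pi)$ for some cuspidal automorphic representation $\pi$ of $\GL_2(\A_F)$ of weight $2$ and some isomorphism $\iota:\aQp\cong\mathbb{C}$.
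\end{theorem}

The earlier theorems of Kisin \cite[Theorem 3.5.5]{Kis09}, Snowden \cite{Sno09} and Barnet-Lamb--Gee--Geraghty \cite{BGG} all exclude the \emph{exceptional} case: $p=5$, the projective image of $\rhobar$ is $\PGL_2(\F_5)$, and the field it cuts out contains $\zeta_5$. In that case a class in $H^1(F,\Ad^0\rhobar(1))$ inflated from $\PGL_2(\F_5)$, called a Lie class, is trivial at every Taylor--Wiles prime. So the deformation rings to be patched need one generator more than the method of \cite{TW} allows.

Khare and Thorne, building on \cite{Kha03} and \cite{Tho16}, remove this class by imposing a Steinberg condition at a prime with unipotent residual Frobenius. The representation $\rho$ satisfies this condition only modulo $p^N$. Their proof therefore needs a large image theorem, multiplicity bounds and level lowering modulo $p^N$, the last two coming from the bad reduction of Shimura curves. To find ordinary automorphic liftings they prove a second lifting theorem, for a unitary group in four variables, and use the tensor product method of \cite{BGG}.

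The proof below uses none of these tools, and no Hida families. It does not assume the non-exceptional cases of the theorem. It consists of one patching argument on a definite quaternion algebra, together with two observations.

The first is that the Lie class need not be removed. It is enough to find one relation among the generators which stays irreducible on each component of the local deformation ring. A relation whose quadratic part has rank at least $3$ will do. By the Greenberg--Wiles formula, a tangent vector lies outside the radical of this quadratic part when the Lie class fails to extend to a dual Selmer class of the corresponding first-order deformation. Ordinary Taylor--Wiles primes can detect such extensions, as one sees by restricting to a Klein four-subgroup of $A_5$ (Lemma \ref{key}).

The second concerns the places above $p$. A sum of two wildly ramified, non-ordinary, potentially crystalline characters can have a lattice whose reduction is too ramified to be finite flat over any tame extension. Patching shows that this reduction lies in the support of the automorphic forms modulo $p$, and hence of those of pro-$p$ Iwahori level. At that level only Steinberg forms can account for it (Proposition \ref{special}). Elementary congruences then lead from Steinberg forms to all other local types.

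Several ideas are borrowed. Choosing Taylor--Wiles primes relative to a deformation of $\rhobar$ goes back to Skinner--Wiles \cite{SW99}. Dotto--Thorne \cite{DT}, in the residually reducible case, use one set of Taylor--Wiles primes to enlarge the deformation space and a second set adapted to a point of it. We also choose primes in two stages, but use only first-order deformations and patch once. The patching argument is that of Diamond \cite{Dia97} and Kisin \cite{Kis09}. Moving between local components through supports modulo $p$ is the idea of Taylor's Ihara avoidance \cite{Tay08}; related comparisons above $p$ appear in \cite{GK} and \cite{EGPZ}. We also use the Khare--Wintenberger construction of liftings \cite{KW}. To our knowledge, the two observations above are new.

The paper is arranged as follows. After fixing notation in \S\ref{sec:notation}, we prove three elementary lemmas in \S\ref{sec:group}. The relation is constructed in \S\ref{sec:galois} and used for patching in \S\ref{sec:patching}. In \S\ref{sec:types} we produce automorphic liftings with prescribed local types, and in \S\ref{sec:deduction} we prove Theorem \ref{main}. The main results quoted from the literature are labelled (B1), (B2), (L1), (L2), (G1), (G2) and (A). None of them distinguishes the exceptional case from the others.

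\section{Notation and normalizations}\label{sec:notation}

\paragraph*{Galois groups and coefficients.}
Our conventions are those of \cite{KT}. Uniformizers $\varpi_v$ correspond to geometric Frobenius elements $\Frob_v$, and the cyclotomic character $\epsilon$ has Hodge--Tate weight $-1$. The residue field $k(v)$ has $q_v$ elements, and $S_p$ is the set of places above $p$. We work over a finite extension $E/\Q_p$ with ring of integers $\cO$, maximal ideal $\lambda$ and residue field $k$, and enlarge it when convenient. In particular $\zeta_p\in E$, and $k$ contains the eigenvalues of all elements of the image of $\rhobar$. We write $M^\vee$ for the $k$-linear dual of $M$, and $h^i$ for $\dim_kH^i$. We set $W=\Ad^0\rhobar$.

\paragraph*{Automorphic representations.}
All automorphic representations $\pi$ are cuspidal of weight $2$. We fix an isomorphism $\iota$ for which hypothesis 3 holds, and write $r(\pi)=r_\iota(\pi)$. This representation is de Rham with Hodge--Tate weights $\{0,1\}$. At every finite place $v$, its Frobenius-semisimple Weil--Deligne representation corresponds to $\pi_v\otimes|\det|^{-1/2}$ under the local Langlands correspondence (for $v|p$ see \cite[Theorem 4.3]{Kis08}).

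Throughout, $\rho$ is as in Theorem \ref{main}. Then $\rhobar$ is totally odd and $\psi=\epsilon\det\rho$ has finite order. \emph{All liftings and deformations, local or global, have determinant $\epsilon^{-1}\psi$.} We call $\pi$ an \emph{automorphic lifting} if $r(\pi)$ is a lifting of $\rhobar$. One exists: the central character of the representation in hypothesis 3 differs from $\psi$ by a character of $p$-power order, and we twist by its square root.

\paragraph*{Base change.}
Call $F'/F$ \emph{good} if it is totally real, is a tower of cyclic extensions, and $\rhobar|_{G_{F'(\zeta_p)}}$ is absolutely irreducible.
\begin{itemize}
\item[(B1)] If $F'/F$ is good, a lifting of $\rhobar$ is automorphic if and only if its restriction to $G_{F'}$ is automorphic (\cite{Lan80}; see \cite[\S4]{Gee22}).
\item[(B2)] Given finite Galois extensions $K_v/F_v$ at finitely many finite places, there is a good $F'/F$ with $F'_w\cong K_v$ for all $w|v$ \cite[Lemma 4.1.2]{CHT}. By a further quadratic extension split at these places, we can make $[F':\Q]$ and the number of places above each $v$ even.
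\end{itemize}
Call a finite place $v$ \emph{trivial} if $\rhobar$ and $\psi$ are trivial on $G_{F_v}$. This implies $\zeta_p\in F_v$. By (B2), any finite set of finite places becomes trivial over a good extension.

\paragraph*{Local types.}
Let $r:G_{F_v}\to\GL_2(\aQp)$ be continuous, and de Rham with Hodge--Tate weights $\{0,1\}$ if $v|p$. Adapting \cite{Sno09}, we give $r$ exactly one of three \emph{types}:
\begin{itemize}
\item \emph{special}, if its Weil--Deligne representation has non-zero monodromy;
\item \emph{ordinary}, if $v|p$ and $r$ is potentially crystalline and contains a potentially unramified character;
\item \emph{neutral}, otherwise.
\end{itemize}
Thus neutral means potentially unramified if $v\nmid p$, and potentially crystalline but not ordinary if $v|p$. The type is unchanged by finite extension of $F_v$. The type of $\pi$ at $v$ is that of $r(\pi)|_{G_{F_v}}$. For $v\nmid p$, \emph{semistable} means that inertia acts unipotently.

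\section{Some group theory and algebra}\label{sec:group}

\subsection{Invisible cocycles}

Let $\Gamma\subset G_F$ be a closed subgroup, and let $H$ be the kernel of the projective representation $\Gamma\to\PGL_2(k)$. Call $\sigma\in\Gamma$ \emph{regular} if $\rhobar(\sigma)$ has distinct eigenvalues. If $M$ is a finite $\Gamma$-module, call a cocycle $\kappa\in Z^1(\Gamma,M)$ \emph{invisible} if $\kappa(\sigma)\in(\sigma-1)M$ for all regular $\sigma\in\Gamma$. This depends only on the class of $\kappa$. The first lemma is the classical one behind the choice of Taylor--Wiles primes.

\begin{lemma}\label{classical}
If $\rhobar|_\Gamma$ is absolutely irreducible, then $\Gamma$ has regular elements, and every invisible $z\in Z^1(\Gamma,W)$ vanishes on $H$.
\end{lemma}

\begin{proof}
Without regular elements the projective image would be a $p$-group, and $\rhobar|_\Gamma$ would be reducible. So the span of $1$ and the regular $\rhobar(\sigma)$ is $k\oplus Y$ for a non-zero submodule $Y\subset W$.

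We claim that $Y=W$. This is clear if $W$ is irreducible. Otherwise $W$, being self-dual of dimension $3$, contains a stable line. That line is not nilpotent, since $\rhobar|_\Gamma$ is irreducible, so $\rhobar(\Gamma)$ normalizes a maximal torus. Each element of $\rhobar(\Gamma)$ is then regular or scalar, and the claim follows from Burnside's theorem.

If $h\in H$ and $\sigma$ is regular, then $z(h)=z(h\sigma)-z(\sigma)\in(\sigma-1)W$, so $\tr(z(h)\rhobar(\sigma))=0$. By the claim, $z(h)=0$.
\end{proof}

Let $k[\delta]$ be the ring of dual numbers, so $\delta^2=0$.

\begin{lemma}\label{key}
Suppose that $p=5$ and that $\Gamma$ has projective image $\PSL_2(\F_5)$. Let $\phi\in Z^1(\Gamma,W)$ satisfy $\phi|_H\ne0$, and let $M$ be the trace zero adjoint representation of $(1+\delta\phi)\rhobar:\Gamma\to\GL_2(k[\delta])$. Then every invisible class in $H^1(\Gamma,M)$ maps to zero in $H^1(\Gamma,W)$.
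\end{lemma}

\begin{proof}
Let $\kappa$ be an invisible cocycle and put $c=\kappa\bmod\delta$. Then $c$ is invisible, so $c|_H=0$. Let $\Gamma'\subset\Gamma$ be the preimage of a Klein four-subgroup of $\PSL_2(\F_5)$. Since $\Gamma'/H$ has order prime to $5$, we may change $\kappa$ by a coboundary so that $c|_{\Gamma'}=0$. Then $\kappa|_{\Gamma'}=\delta z$ with $z\in Z^1(\Gamma',W)$.

A regular $\sigma$ can be diagonalized over $k[\delta]$, and in that basis $(\sigma-1)M$ consists of the matrices with zero diagonal. Hence $\delta M\cap(\sigma-1)M=\delta(\sigma-1)M$, and $z$ is invisible on $\Gamma'$. A Klein four-group fixes no point of the projective line, so $\rhobar|_{\Gamma'}$ is absolutely irreducible. Lemma \ref{classical} for $\Gamma'$ gives $z|_H=0$, that is, $\kappa|_H=0$.

As $H$ is normal in $\Gamma$, it follows that $\kappa$ takes values in $M^H$. An element $h\in H$ acts on $M$ by $m\mapsto m+\delta[\phi(h),m]$. So $[\phi(h),c(\sigma)]=0$ for all $h\in H$ and $\sigma\in\Gamma$. The span of $\phi(H)$ is a non-zero submodule of the irreducible module $W$, so it is $W$. The Lie algebra $W=\mathfrak{sl}_2(k)$ has trivial centre, and therefore $c=0$.
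\end{proof}

\subsection{A hypersurface lemma}

Let $A$ be a complete Noetherian local ring with residue field $k$. Call $f\in A[[x_1,\dots,x_n]]$ \emph{non-degenerate} if the lowest-degree homogeneous part of its image in $k[[x_1,\dots,x_n]]$ is a non-zero linear form or a quadratic form of rank at least $3$. This depends only on $f$ modulo the cube of the maximal ideal.

\begin{lemma}\label{hypersurface}
If $A$ is a domain and $f$ is non-degenerate, then $A[[x_1,\dots,x_n]]/(f)$ is a domain of dimension $\dim A+n-1$, faithfully flat over $A$.
\end{lemma}

\begin{proof}
Make a linear change of variables and apply Weierstrass preparation. We may then assume that $f$ is a distinguished polynomial in $x_1$, of degree $1$ or $2$ respectively, over $A'=A[[x_2,\dots,x_n]]$. The quotient is free over $A'$, so it remains to prove that $f$ is irreducible over the fraction field of $A'$ when the degree is $2$.

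Write $f=(x_1+b)^2-h$ with $b,h\in\fm_{A'}$. The image $\overline h\in k[[x_2,\dots,x_n]]$ begins with a quadratic form of rank at least $2$, so it is not a square over any extension of $k$. Let $A_1$ be a discrete valuation ring dominating $A$, or $A_1=A$ if $A$ is a field. If $h$ were a square in the fraction field of $A'$, it would be a square in the normal ring $A_1[[x_2,\dots,x_n]]$. Then $\overline h$ would be a square over the residue field of $A_1$, a contradiction.
\end{proof}

\section{Galois theory}\label{sec:galois}

\subsection{Deformation rings}

Let $v$ be a finite place and $K_v/F_v$ a finite Galois extension. Let $R_v$ be the reduced $\cO$-flat quotient of the universal lifting ring of $\rhobar|_{G_{F_v}}$ whose $\aQp$-points are the liftings that become semistable over $K_v$, with Hodge--Tate weights $\{0,1\}$ if $v|p$. A \emph{component} is an irreducible component with its reduced structure. We take $E$ large enough that the components of $\Spec R_v[1/p]$ are geometrically irreducible.

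\begin{itemize}
\item[(L1)] Every component of $\Spec R_v$ has dimension $4+[F_v:\Q_p]$ if $v|p$, and $4$ otherwise. A point of the form $r(\pi)|_{G_{F_v}}$ is smooth on the generic fibre, because $\pi_v$ is generic, and so lies on only one component. See \cite[Theorem 3.3.4]{Kis08}, \cite[\S1.2]{All16} and \cite[\S3]{BG}.
\item[(L2)] Suppose that $v$ is trivial and $K_v=F_v$. Then the components of $\Spec R_v$, described by their $\aQp$-points, are: the extensions of $\epsilon^{-1}$ by $1$, which include all the special points; the neutral points; and, if $v|p$, the ordinary points. See \cite[Corollaries 2.5.16 and 2.6.7]{Kis09}, \cite{Gee06} and \cite[\S4]{Sno18}. These results are collected, in the dual normalization, in \cite[Propositions 2.2.1 and 2.5.1]{Sno09}.
\end{itemize}
By (L1), enlarging $K_v$ only adds components.

Let $S\supset S_p$ be a finite set of finite places outside which $\rhobar$ and $\psi$ are unramified, and choose $K_v$ with $R_v\neq0$ for $v\in S$. Put $\Rloc=\widehat\otimes_{v\in S}R_v$. For a tuple $C=(C_v)_{v\in S}$ of components, let $\Rloc_C$ be the completed tensor product of their coordinate rings. The rings $\Rloc_C$ are domains of dimension $1+3\#S+[F:\Q]$, and they give the components of $\Spec\Rloc$ \cite[Lemma 3.3]{BGHT}.

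Let $R_C$ classify the deformations of $\rhobar$ that are unramified outside $S$ and lie on $C_v$ at each $v\in S$. The next two facts use only that $\rhobar$ is totally odd and absolutely irreducible over $F(\zeta_p)$.
\begin{itemize}
\item[(G1)] $\dim R_C\ge1$ \cite[Proposition 3.24]{Gee22}.
\item[(G2)] If $F'/F$ is good, restriction to $G_{F'}$ induces a finite homomorphism between the universal deformation rings unramified outside $S$ \cite[Proposition 3.26]{Gee22}.
\end{itemize}

A \emph{Taylor--Wiles place of level $N\geq1$} is a place $v\notin S$ such that $q_v\equiv1\bmod p^N$ and $\rhobar(\Frob_v)$ has distinct eigenvalues. Every lifting of $\rhobar|_{G_{F_v}}$ is then a sum of two characters \cite[Lemma 2.44]{DDT}. A \emph{Taylor--Wiles set} $Q$ is a finite set of such places.

Let $R_Q$ classify the deformations that are unramified outside $S\cup Q$ and lie on $\Spec R_v$ at each $v\in S$. Its framed version $R_Q^\square$ classifies tuples $(r,(\alpha_v)_{v\in S})$, with $r$ such a lifting and $\alpha_v$ matrices reducing to $1$, modulo $(r,\alpha_v)\sim(\beta r\beta^{-1},\beta\alpha_v)$ for $\beta$ reducing to $1$. It is a power series ring over $R_Q$ in $4\#S-1$ variables, and the liftings $\alpha_v^{-1}r|_{G_{F_v}}\alpha_v$ make it an $\Rloc$-algebra. We put
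\[
\Rbar_Q=R_Q^\square\otimes_{\Rloc}k,\qquad T_Q=\Der_k(\Rbar_Q,k),\qquad g_Q=\#Q+\#S-1-[F:\Q].
\]

\subsection{Dual Selmer groups}

For a finite $k[G_{F,S\cup Q}]$-module $M$, put
\[
H^1_Q(M)=\ker\Big(H^1(G_{F,S\cup Q},M)\to\bigoplus_{v\in Q}H^1(F_v,M)\Big).
\]
From now on $\Gamma=G_{F(\zeta_{p^\infty})}$. Let $L/F$ be the extension cut out by $W$, and put $L_\infty=L(\zeta_{p^\infty})$, so that $H=G_{L_\infty}$. The space of \emph{Lie classes} is $\Lambda=H^1(\Gal(L_\infty/F),W(1))$. The next lemma is standard; compare the proof of \cite[Theorem 2.49]{DDT}.

\begin{lemma}\label{lie}
The representation $\rhobar|_\Gamma$ is absolutely irreducible, so $W^\Gamma=0$. If $\Lambda\ne0$, then $\dim\Lambda=1$, $p=5$, and $\Gamma$ has projective image conjugate to $\PSL_2(\F_5)$. For every Taylor--Wiles set $Q$ we have $\Lambda\subset H^1_Q(W(1))$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is normal in $G_{F(\zeta_p)}$ with pro-$p$ quotient. If $\rhobar|_\Gamma$ were reducible, it would be a sum of two characters. If these were distinct, $G_{F(\zeta_p)}$ would preserve both eigenlines, as $p$ is odd. If they were equal, its projective image would be a $p$-group. Both contradict hypothesis 3.

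Suppose $\Lambda\ne0$. The group $Z=\Gal(L_\infty/L)$ is central in $\Gal(L_\infty/F)$ and acts on $W(1)$ by scalars. These scalars must be trivial, so $\zeta_p\in L$. Also $\Hom(Z,W(1))^{G_F}=\Hom(Z,W(1)^{G_F})=0$. Hence $\Lambda=H^1(G,W(1))$, where $G=\Gal(L/F)$. This gives the last assertion, because Frobenius at a Taylor--Wiles place has order prime to $p$ in $G$.

Now $p$ divides $\#G$, and $G$ has the cyclic quotient $\Gal(F(\zeta_p)/F)$ of even order. By Dickson's classification, $G$ is conjugate to some $\PGL_2(\F_{p^n})$. The image of $\Gamma$ is then $\PSL_2(\F_{p^n})$, and $\Lambda$ embeds in $H^1(\PSL_2(\F_{p^n}),W)$. This group vanishes unless $p^n=5$ \cite[Lemma 2.48]{DDT}. If $p^n=5$, it embeds in the cohomology of a Sylow subgroup $\Z/5\Z$. That is one-dimensional, since a generator acts on $W$ by a single Jordan block of size $3$.
\end{proof}

For $A=k$, the following is the usual count of generators of $R_Q^\square$ over $\Rloc$. Larger rings $A$ will detect relations.

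\begin{lemma}\label{derivations}
Let $A$ be an Artinian quotient of $\Rbar_Q$, and let $\rho_A$ be the corresponding lifting. Then
\[
\dim_k\Der_k(\Rbar_Q,A^\vee)=g_Q\dim_kA+h^1_Q(\Ad^0\rho_A(1)).
\]
\end{lemma}

\begin{proof}
Put $n=\dim_kA$ and $X=\Ad^0\rho_A\otimes_AA^\vee$. The trace pairing gives $X^\vee=\Ad^0\rho_A$, and $\Ad\rho_A\otimes_AA^\vee=X\oplus A^\vee$. Let $\mathrm{Sel}\subset H^1(G_{F,S\cup Q},X)$ be the space of classes that are trivial at every place of $S$.

A derivation is a lifting of $\Rbar_Q\to A$ to the square-zero extension $A\oplus A^\vee$. It is given by a cocycle $z\in Z^1(G_{F,S\cup Q},X)$ and elements $m_v\in X\oplus A^\vee$, for $v\in S$, such that $z(\sigma)=m_v-\sigma m_v$ on $G_{F_v}$. These data are taken modulo a free action of $X\oplus A^\vee$. The possible $z$ form a space of dimension $\dim\mathrm{Sel}+3n-h^0(F,X)$. Given $z$, each $m_v$ has $h^0(F_v,X)+n$ degrees of freedom. Subtracting $4n$, we find
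\[
\dim\Der_k(\Rbar_Q,A^\vee)=\dim\mathrm{Sel}-h^0(F,X)+\sum_{v\in S}h^0(F_v,X)+(\#S-1)n.
\]
By the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW}, the right side equals
\begin{multline*}
h^1_Q(X^\vee(1))-h^0(F,X^\vee(1))+\sum_{v\in Q}\big(h^1(F_v,X)-h^0(F_v,X)\big)\\
-\sum_{v|\infty}h^0(F_v,X)+(\#S-1)n.
\end{multline*}
Here $h^0(F,X^\vee(1))=0$, since $W^\Gamma=0$. Each infinite place has $h^0(F_v,X)=n$, since $\rhobar$ is odd. For $v\in Q$, local duality and the Euler characteristic formula give $h^1(F_v,X)-h^0(F_v,X)=h^0(F_v,\Ad^0\rho_A(1))$. This equals $n$, because $q_v\equiv1\bmod p$ and $\rho_A|_{G_{F_v}}$ is a sum of two residually distinct characters.
\end{proof}

\subsection{Auxiliary primes}

\begin{proposition}\label{relation}
There is an integer $q$ with the following property. For every $N\ge1$ there are a Taylor--Wiles set $Q$ of level $N$ with $\#Q=q$, a non-degenerate $f\in\Rloc[[x_1,\dots,x_{g_Q+1}]]$, and a surjection of $\Rloc$-algebras
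\[
\Rloc[[x_1,\dots,x_{g_Q+1}]]/(f)\to R_Q^\square.
\]
\end{proposition}

\begin{proof}
All Taylor--Wiles places in this proof have level $N$. There are infinitely many, since $\Gamma$ has regular elements. For a finite $k[G_{F,S\cup Q}]$-module $M$, the group $H^1_{Q\cup\{v\}}(M)$ consists of the classes in $H^1_Q(M)$ that are trivial at $v$. We use the following principle.
\begin{itemize}
\item[$(*)$] If $\kappa\in H^1_Q(M)$ is not invisible on $\Gamma$, then $\kappa\notin H^1_{Q\cup\{v\}}(M)$ for some Taylor--Wiles place $v$.
\end{itemize}
Indeed, take a regular $\sigma\in\Gamma$ with $\kappa(\sigma)\notin(\sigma-1)M$. By Chebotarev's theorem, there is $v\notin S\cup Q$ with $\Frob_v$ conjugate to $\sigma$ in the finite extension cut out by $\rhobar$, $M$, $\kappa$ and $\zeta_{p^N}$.

\emph{Step 1: the usual primes.} By Lemma \ref{classical}, a class in $H^1(F,W(1))$ that is invisible on $\Gamma$ lies in $\Lambda$. So for any $q'\ge h^1(G_{F,S},W(1))$, repeated use of $(*)$ gives a set $Q'$ of size $q'$ with $H^1_{Q'}(W(1))=\Lambda$. For every Taylor--Wiles set $Q\supset Q'$ we then have
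\[
H^1_Q(W(1))=\Lambda,\qquad\dim T_Q=g_Q+\dim\Lambda.
\]
If $\Lambda=0$, take $Q=Q'$ and $f=x_{g_Q+1}$. From now on suppose $\dim\Lambda=1$.

\emph{Step 2: counting quadratic relations.} Let $Q\supset Q'$. Choose a surjection $\Rloc[[x_1,\dots,x_{g_Q+1}]]\to R_Q^\square$. It induces $\Rbar_Q=k[[x_1,\dots,x_{g_Q+1}]]/I$, where $I$ lies in the square of the maximal ideal. Every element of $I$ lifts to the kernel of the surjection. For $f\in I$, let $b_f$ be the Hessian at the origin, a symmetric bilinear form on $T_Q$. These forms make up a vector space $I_2$. It suffices to choose $Q$ so that $I_2$ contains a form of rank at least $3$.

A subspace $V\subset T_Q$ defines a square-zero quotient $A=k\oplus V^\vee$ of $\Rbar_Q$. Put $M_V=\Ad^0\rho_A(1)$. There is an exact sequence $0\to k\to A^\vee\to V\to0$, and the derivations from the power series ring to $A^\vee$ form the space $T_Q\otimes_kA^\vee$. By the chain rule, a derivation with image $\xi\in T_Q\otimes V$ sends $f\in I$ to $b_f(\xi)\in k\subset A^\vee$. Hence
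\[
\dim\Der_k(\Rbar_Q,A^\vee)=(g_Q+1)\dim A-\dim\big(I_2|_{T_Q\times V}\big).
\]
Comparing with Lemma \ref{derivations}, we obtain
\begin{equation}\label{hessian}
\dim\big(I_2|_{T_Q\times V}\big)=1+\dim V-h^1_Q(M_V).
\end{equation}
The sequence $0\to V^\vee\otimes W(1)\to M_V\to W(1)\to0$ stays exact on taking $G_F$-invariants, which all vanish. It also stays exact on taking $G_{F_v}$-invariants for $v\in Q$, which are the diagonal matrices in a suitable basis. It therefore induces an exact sequence
\begin{equation}\label{selmer}
0\to V^\vee\otimes\Lambda\to H^1_Q(M_V)\to\Lambda.
\end{equation}
Taking $V=T_Q$ in \eqref{hessian} and \eqref{selmer} shows that $\dim I_2\le1$.

\emph{Step 3: the additional primes.} A vector in $T_{Q'}$ gives a deformation $(1+\delta\phi)\rhobar$, and thus a homomorphism $\phi|_H:H\to W$. The kernel of this linear map $T_{Q'}\to\Hom(H,W)$ has dimension at most $4\#S+h^1(\Gal(L_\infty/F),W)$, whereas $\dim T_{Q'}=q'+\#S-[F:\Q]$. We can therefore fix $q'$, independently of $N$, so that $T_{Q'}$ has a three-dimensional subspace $V_0$ on which the map is injective.

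Let $\ell\subset V_0$ be a line. By \eqref{selmer}, $h^1_{Q'}(M_\ell)\le2$. If equality holds, some $\kappa\in H^1_{Q'}(M_\ell)$ has non-zero image in $\Lambda$. This image stays non-zero in $H^1(\Gamma,W)$, since $W^\Gamma=0$. By Lemma \ref{key}, $\kappa$ is not invisible on $\Gamma$, so $(*)$ removes it with one more place. Do this for each line, and add arbitrary Taylor--Wiles places if necessary. We obtain $Q\supset Q'$ of size $q=q'+\#\mathbb{P}^2(k)$ such that $h^1_Q(M_\ell)=1$ for every line $\ell\subset V_0$.

The inclusion $T_{Q'}\subset T_Q$ does not change the modules $M_\ell$. So \eqref{hessian}, applied to $Q$, gives $I_2|_{T_Q\times\ell}\ne0$ for all these lines. Thus $I_2$ is spanned by one form, whose radical meets $V_0$ trivially. That form has rank at least $3$.
\end{proof}

\section{$R=\T$}\label{sec:patching}

Let $D$ be a totally definite quaternion algebra over $F$, and let $U=\prod_vU_v$ be an open compact subgroup of $(D\otimes_F\A_F^\infty)^\times$. Let $\chi:U\to\cO^\times$ be a smooth character, and assume that $\chi$ and $\psi$ are trivial on $U\cap(\A_F^\infty)^\times$. For an $\cO$-module $A$, let $\cS(U,\chi,A)$ be the space of functions $\varphi:D^\times\backslash(D\otimes_F\A_F^\infty)^\times\to A$ such that
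\[
\varphi(guz)=\chi(u)\psi(z)\varphi(g)\qquad(u\in U,\ z\in(\A_F^\infty)^\times).
\]
By the Jacquet--Langlands correspondence, its Hecke eigensystems over $\aQp$ that lift the eigensystem of $\rhobar$ come from automorphic liftings.

Call $U$ \emph{small} if some $U_{v_0}$ is a pro-$l$ group for a prime $l\ne p$. The finite groups $(U(\A_F^\infty)^\times\cap g^{-1}D^\times g)/F^\times$ then embed in $U_{v_0}F_{v_0}^\times/F_{v_0}^\times$, so they have order prime to $p$. Hence
\begin{equation}\label{reduction}
\cS(U,\chi,\cO)\otimes_\cO k=\cS(U,\chi,k).
\end{equation}

For the rest of this section, $[F:\Q]$ is even and $D$ is split at all finite places. Suppose that $U$ is small, with $U_v=\GL_2(\cO_{F_v})$ for $v\notin S$. Only finitely many inertial types have $U_v$-fixed vectors, and we take $K_v$ large enough to trivialize all of them.

Let $Q$ be a Taylor--Wiles set and $\Delta_Q$ the maximal $p$-quotient of $\prod_{v\in Q}k(v)^\times$. Let $U_Q\subset U$ consist of the elements $\mat abcd$ that are upper triangular modulo each $v\in Q$ and for which $a/d$ has trivial image in $\Delta_Q$. Fix an eigenvalue of $\rhobar(\Frob_v)$ at each Taylor--Wiles place. These eigenvalues and $\rhobar$ define a maximal ideal of the algebra of Hecke operators outside $S$. Let $M_Q(U)$ be the localization of $\cS(U_Q,1,\cO)$ at this ideal. We use its standard properties (\cite[\S2]{Tay06}, \cite[\S5]{Gee22}).
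\begin{itemize}
\item[(A)] The ring $R_Q$ acts on $M_Q(U)$ through Hecke operators outside $S$. Over $\aQp$ the action is diagonalizable, and its characters are points $r(\pi)$ with $\pi^{U_Q}\ne0$. For $Q=\emptyset$, every automorphic lifting with $\pi^U\ne0$ occurs. Inertia at $Q$ gives a homomorphism $\cO[\Delta_Q]\to R_Q$, and $M_Q(U)$ is finite free over $\cO[\Delta_Q]$. Modulo the augmentation ideal, the pair $(R_Q,M_Q(U))$ is isomorphic to $(R_\emptyset,M_\emptyset(U))$.
\end{itemize}
Put $M_Q^\square(U)=M_Q(U)\otimes_{R_Q}R_Q^\square$.

\begin{theorem}\label{patching}
Suppose that $[F:\Q]$ is even. Let $\pi$ be an automorphic lifting unramified outside $S$, and for $v\in S$ let $C_v$ be the component containing $r(\pi)|_{G_{F_v}}$.
\begin{enumerate}
\item The ring $R_C$ is finite over $\cO$, and all its $\aQp$-points are automorphic.
\item Let $U$ be as above, with $\pi^U\ne0$. If $b\in\Rloc$ annihilates $M_Q^\square(U)/\lambda$ for every Taylor--Wiles set $Q$, then $b$ is nilpotent in $\Rloc_C/\lambda$.
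\end{enumerate}
\end{theorem}

\begin{proof}
At a place outside $S$, the unramified liftings form a component, since they are parametrized by a power series ring of dimension $4$. So adding a place to $S$ does not change $R_C$, and we may assume in part 1 too that $U$ is given.

Let $Q_N$ and $f_N$ be given by Proposition \ref{relation}, and put $g=g_{Q_N}$. Set
\[
P=\Rloc[[x_1,\dots,x_{g+1}]],\qquad\cO_\infty=\cO[[y_1,\dots,y_q,w_1,\dots,w_{4\#S-1}]],
\]
and let $\fa\subset\cO_\infty$ be the ideal generated by the variables. Choose a universal lifting over $R_\emptyset$ and compatible ones over the $R_{Q_N}$. Send the $1+y_i$ to generators of the cyclic factors of $\Delta_{Q_N}$, and the $w_j$ to the framing variables. Then $R_{Q_N}^\square$ is an $\cO_\infty$-algebra with $R_{Q_N}^\square/\fa=R_\emptyset$. By (A), $M_{Q_N}^\square(U)$ is free over $\cO_\infty/\fb_N$ for an ideal $\fb_N\subset((1+y_i)^{p^N}-1)_i$. Choose a basis lifting a fixed basis of $M_\emptyset(U)$, say of size $m$.

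For each $N$ we now have the element $f_N\in P$ and three continuous homomorphisms
\[
\alpha_N:\cO_\infty\to P,\qquad\beta_N:P\to R_\emptyset,\qquad\gamma_N:P\to\mathrm{M}_m(\cO_\infty/\fb_N).
\]
Here $\alpha_N$ is any lift of $\cO_\infty\to R_{Q_N}^\square$, the map $\beta_N$ is the surjection through $R_{Q_N}^\square$, and $\gamma_N$ is the action on $M_{Q_N}^\square(U)$. Modulo a fixed power of the maximal ideals of $P$, $R_\emptyset$ and $\cO_\infty$, there are only finitely many possibilities for these data. So along a subsequence they converge to limits $f,\alpha,\beta,\gamma$.

The element $f$ is non-degenerate, and $\gamma$ makes $M_\infty=\cO_\infty^m$ a $P/(f)$-module on which $\alpha$ induces the given $\cO_\infty$-action. The map $\beta$ is a surjection of $\Rloc$-algebras killing $f$ and $\alpha(\fa)$. Finally, $M_\infty/\fa M_\infty=M_\emptyset(U)$ compatibly with $\beta$.

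By Lemma \ref{hypersurface}, the components of $\Spec P/(f)$ are the schemes
\[
X_{C'}=\Spec\Rloc_{C'}[[x_1,\dots,x_{g+1}]]/(f),
\]
one for each tuple $C'$. Each has dimension $1+3\#S+[F:\Q]+g=\dim\cO_\infty$. The finite $P$-module $M_\infty$ has depth at least $\dim\cO_\infty$, so its support is a union of some of the $X_{C'}$. This support contains the point $r(\pi)$, which by (L1) lies only on $X_C$. Therefore
\[
X_C\subset\Supp M_\infty.
\]

It follows that $\Supp M_\emptyset(U)=\Supp M_\infty\cap V(\alpha(\fa))$ contains $\Spec R_C$. So the reduced quotient of $R_C$ is a quotient of the Hecke algebra of $M_\emptyset(U)$. This proves part 1.

In part 2, $b$ annihilates $M_\infty/\lambda$ by passage to the limit. So it is nilpotent on the special fibre of $X_C$, which is faithfully flat over $\Rloc_C/\lambda$ by Lemma \ref{hypersurface}.
\end{proof}

\section{Automorphic liftings of prescribed type}\label{sec:types}

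\subsection{Changing the type by a congruence}

The next lemma is a variant of the base change arguments of \cite{SW01} and \cite[\S3.1]{Kis09}. The character used at the neutral places above $p$ defines the simple supercuspidal representations of \cite{GR}. Characters of this kind are used to make congruences in \cite{Sch18}.

\begin{lemma}\label{change}
Let $\pi$ be an automorphic lifting. Let $\Sigma_{\mathrm{sp}}$ and $\Sigma_{\mathrm{ord}}$ be disjoint, possibly empty, sets of places where $\pi$ is special, with $\Sigma_{\mathrm{ord}}\subset S_p$. Then over some good extension there is an automorphic lifting that is special above $\Sigma_{\mathrm{sp}}$, ordinary above $\Sigma_{\mathrm{ord}}$, and neutral at all other finite places.
\end{lemma}

\begin{proof}
Let $S$ consist of $S_p$ and the places where $\pi$ ramifies. After a good extension, we may assume that $[F:\Q]$ and $\#\Sigma_{\mathrm{sp}}$ are even, and that each $v\in S$ is trivial with $r(\pi)|_{G_{F_v}}$ semistable. Each $\pi_v$ then has an Iwahori-fixed vector. Let $D$ be ramified exactly at $\Sigma_{\mathrm{sp}}$ and the infinite places.

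Choose a Taylor--Wiles place $v_0$, and let $U_{v_0}$ be its principal congruence subgroup, with $\chi_{v_0}=1$. At $v\in S-\Sigma_{\mathrm{sp}}$, define $U_v$ and a character $\chi_v$ of $\mat abcd\in U_v$ as follows. In each case $\eta$ is a character of exact order $p$, which exists because $\zeta_p\in F_v$.
\begin{enumerate}
\item If $v\nmid p$, then $U_v$ is the Iwahori subgroup and $\chi_v=\eta(a/d)$, with $\eta$ a character of $k(v)^\times$.
\item If $v\in S_p-\Sigma_{\mathrm{ord}}$, then $U_v$ is the pro-$p$ Iwahori subgroup and $\chi_v=\eta(b+c/\varpi_v)$, with $\eta$ an additive character of $k(v)$.
\item If $v\in\Sigma_{\mathrm{ord}}$, then $U_v\subset\GL_2(\cO_{F_v})$ is defined by $\varpi_v^2\mid c$, and $\chi_v=\eta(a/d)$, with $\eta$ a character of $(\cO_{F_v}/\varpi_v^2)^\times$.
\end{enumerate}
At the remaining places let $U_v$ be maximal compact and $\chi_v=1$.

The group $U$ is small and $\chi\equiv1\bmod\lambda$. By \eqref{reduction}, $\cS(U,1,\cO)$ and $\cS(U,\chi,\cO)$ have the same reduction. This identification respects the unramified Hecke operators, and also the operators $u_v=\sum_{x\bmod\varpi_v}\mat{\varpi_v}{x}{0}{1}$ for $v\in\Sigma_{\mathrm{ord}}$. The representation $\pi$ gives an eigenform in the first space with $u_v$-eigenvalues $\pm1$. By the Deligne--Serre lifting lemma, the second space has an eigenform with congruent eigenvalues, after enlarging $E$. Let $\pi'$ be the corresponding automorphic lifting.

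It is special at $\Sigma_{\mathrm{sp}}$. It is neutral outside $S$, including at $v_0$, where every lifting is a sum of characters. In case 1, $\pi'_v$ is a ramified principal series because $\eta^2\ne1$, so it is neutral.

In case 2, a function in a principal series that transforms by $\chi_v$ must vanish at $1$ and at $\mat0110$, because $\chi_v$ is non-trivial on both the upper and the lower unipotent subgroups of $U_v$. By the Bruhat decomposition it is zero. So $\pi'_v$ is supercuspidal. Hence $r(\pi')|_{G_{F_v}}$ is irreducible and neutral.

In case 3, an eigenvector of $u_v$ with unit eigenvalue $\alpha$ has non-zero image in the Jacquet module. So $\pi'_v$ embeds in a principal series whose characters restrict to $\eta$ and $\eta^{-1}$ on the units, and this principal series is irreducible. By local-global compatibility, $r(\pi')|_{G_{F_v}}$ is potentially crystalline with $\alpha$ as a Frobenius eigenvalue. The corresponding line in the filtered module has slope $0$, and the Hodge--Tate weights are non-negative. The line is therefore weakly admissible with weights $0$, and gives a potentially unramified subrepresentation. Thus $\pi'$ is ordinary at $v$.
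\end{proof}

\subsection{A family of neutral local liftings}

Call a $p$-adic representation of $G_{F_v}$, of any dimension, \emph{mild} if it is unramified (when $v\nmid p$), or becomes crystalline with Hodge--Tate weights in $\{0,1\}$ over a finite tamely ramified extension (when $v|p$).

\begin{lemma}\label{family}
Let $v$ be a trivial place. There are an element $\sigma_v\in G_{F_v}$, a finite Galois extension $K_v/F_v$, of degree $p$ if $v\nmid p$, and a component $C_v$ of $\Spec R_v$, with the following properties.
\begin{enumerate}
\item If $\mathcal L$ is a stable lattice in a mild representation, then $\sigma_v$ acts trivially on $\mathcal L/p\mathcal L$.
\item $C_v$ has a $k[[X]]$-valued point at which $\sigma_v$ has non-zero upper right entry.
\item Every $\aQp$-point of $C_v$ is neutral.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose $\sigma_v$ and two characters $\eta,\theta:G_{F_v}\to\cO^\times$. The character $\eta$ will have order $p$, with $\eta(\sigma_v)\ne1$, and $\theta$ will be congruent to $1$ modulo $(\zeta_p-1)^2$. Note that $\epsilon|_{G_{F_v}}\equiv1\bmod p$, and that $(\zeta_p-1)^2$ divides $p$.

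If $v\nmid p$, let $\eta$ be ramified of order $p$, and choose $\sigma_v$ in inertia with $\eta(\sigma_v)\ne1$. Property 1 is clear. Let $\theta$ be the square root of $\epsilon^{-1}$ with values in $1+p\Z_p$, and let $K_v$ be the field cut out by $\eta$.

Now let $v|p$. Put $u=pe/(p-1)$, where $e$ is the absolute ramification index of $F_v$. Since $\zeta_p\in F_v$, the group $1+\varpi_v^u\cO_{F_v}$ is not contained in $(F_v^\times)^p$. By local class field theory, there are $\eta$ of order $p$ and $\sigma_v$ in the upper ramification group $G_{F_v}^u$ with $\eta(\sigma_v)\ne1$.

To check property 1, let $K/F_v$ be a tame extension over which $\mathcal L$ is crystalline, and let $e_K$ be its absolute ramification index. Then $G_{F_v}^u=G_K^{pe_K/(p-1)}$. The dual of $\mathcal L$ is the Tate module of a $p$-divisible group over $\cO_K$ \cite[Corollary 2.2.6]{Kis06}. By \cite[Th\'eor\`eme A]{Fon85}, $G_K^s$ acts trivially on the points of any finite flat commutative $\cO_K$-group scheme killed by $p$ when $s>pe_K/(p-1)-1$. Property 1 follows.

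To define $\theta$ when $v|p$, write
\[
\Q_p(\zeta_p)^\times=(\zeta_p-1)^{\Z}\times\mu_{p(p-1)}\times\big(1+(\zeta_p-1)^2\Z_p[\zeta_p]\big).
\]
The inverse of the projection to the last factor, followed by an embedding in $E$, defines a character of $G_{\Q_p(\zeta_p)}$. It is potentially crystalline, with Hodge--Tate weight $1$ at one embedding and $0$ at the other $p-2$. Let $\theta$ be its restriction to $G_{F_v}$, and choose $K_v$ so that $\theta\eta$ is crystalline over $K_v$.

In both cases, put $\theta_1=\theta\eta$ and $\theta_2=\epsilon^{-1}\theta_1^{-1}$. Then $\theta_1-\theta_2\equiv\eta-\eta^{-1}\bmod(\zeta_p-1)^2$. So the function $c=(\theta_1-\theta_2)/(\zeta_p-1)$ takes values in $\cO$, and $c(\sigma_v)$ is a unit. Consider
\[
r_X=\begin{pmatrix}\theta_1&Xc\\0&\theta_2\end{pmatrix}:G_{F_v}\to\GL_2(\cO[[X]]).
\]
This lifts the trivial representation, and it is conjugate to $\theta_1\oplus\theta_2$ after inverting $p$. It therefore defines a map $\Spec\cO[[X]]\to\Spec R_v$, which factors through some component $C_v$. Reducing $r_X$ modulo $\lambda$ gives property 2.

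Restriction to $G_{K_v}$ maps $C_v$ into one of the components listed in (L2) for the field $K_v$. That component contains $(\theta_1\oplus\theta_2)|_{G_{K_v}}$. Neither $\theta_i$ is trivial on $G_{K_v}$. If $v|p$, neither is potentially unramified, since each has Hodge--Tate weight $1$ at some embedding. So the component is the neutral one, which proves property 3.
\end{proof}

\subsection{Special liftings}

\begin{proposition}\label{special}
Let $\Sigma$ be a finite set of finite places of $F$. Over some good extension there is an automorphic lifting that is special at every place above $\Sigma$.
\end{proposition}

\begin{proof}
Enlarge $\Sigma$ to contain $S_p$. Apply Lemma \ref{change} with both sets empty, and then (B2). We may thus assume that $[F:\Q]$ is even, that the places of $\Sigma$ are trivial, and that there is an automorphic lifting $\pi_1$ which is unramified and neutral at every finite place. For $v\in\Sigma$, take $\sigma_v$, $K_v$ and $C_v$ from Lemma \ref{family}.

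\emph{Step 1: an automorphic lifting on the components $C_v$.} We argue as in \cite{KW}, with $S=\Sigma$. Choose a good $F'/F$ with completions $K_v$ above $\Sigma$. Let $R'$ classify the deformations of $\rhobar|_{G_{F'}}$ that are unramified outside $\Sigma$ and lie on the neutral components of (L2) above $\Sigma$. Apply Theorem \ref{patching}(1) to the base change of $\pi_1$. It shows that $R'$ is finite over $\cO$ and that its $\aQp$-points are automorphic.

By Lemma \ref{family}(3), restriction defines a map $R'\to R_C$, which is finite by (G2). So $R_C$ is finite over $\cO$, and by (G1) it has a $\aQp$-point. This point is automorphic over $F'$. By (B1) it equals $r(\pi_2)$ for an automorphic lifting $\pi_2$ over $F$.

\emph{Step 2: two levels.} Choose $v_0\notin\Sigma$ and put $S=\Sigma\cup\{v_0\}$, with $C_{v_0}$ the unramified component. We define small subgroups $U\subset U'$. Both are maximal outside $S$, and both are the principal congruence subgroup at $v_0$. For $v\in\Sigma$, let $U'_v$ be the pro-$p$ Iwahori subgroup if $v|p$, and the Iwahori subgroup otherwise.

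For $v\in\Sigma$, choose an open normal subgroup $U_v\subset U'_v$ of $p$-power index with $\pi_{2,v}^{U_v}\ne0$. This is clearly possible if $v|p$. If $v\nmid p$, then $r(\pi_2)|_{G_{F_v}}$ becomes unramified over the cyclic extension $K_v$ of degree $p$. So $\pi_{2,v}$ is a principal series whose characters have order dividing $p$ on the units, and we can take for $U_v$ the kernel of the map from $U'_v$ to the maximal $p$-quotient of $k(v)^\times\times k(v)^\times$. Thus $G=U'/U$ is a finite $p$-group.

If $v\in\Sigma$ and $\pi_v^{U'_v}\ne0$, then $\pi_v$ is a twist of the Steinberg representation or a principal series. In the latter case its characters are tame if $v|p$, and unramified otherwise. So $r(\pi)|_{G_{F_v}}$ is special or mild.

\emph{Step 3: comparison modulo $\lambda$.} Suppose that no automorphic lifting over $F$ is special at all places of $\Sigma$. Let $Q$ be any Taylor--Wiles set. For $v\in\Sigma$, let $J_v\subset R_Q$ be the ideal generated by the entries of $\rho^{\mathrm{univ}}(\sigma_v)-1$, and put $J=\prod_{v\in\Sigma}J_v$.

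Let $\T$ be the image of $R_Q$ in $\End(M_Q(U'))$. It is reduced and finite flat over $\cO$. Let $I_v\subset\T$ be the intersection of the kernels of the $\aQp$-points of $\T$ that are mild at $v$. By our supposition every point is mild at some $v\in\Sigma$, so $\prod_vI_v=0$. The $G_{F_v}$-module $(\T/I_v)^2$ is a lattice in a mild representation, so Lemma \ref{family}(1) gives $J_v\T\subset I_v+\lambda\T$. Hence $J$ annihilates $M_Q(U')/\lambda$.

Put $M=M_Q(U)/\lambda$. By \eqref{reduction}, $M^G=M_Q(U')/\lambda$. Let $\mathfrak n$ be the augmentation ideal of $k[G]$, so that $\mathfrak n^{\#G}=0$. The actions of $G$ and $R_Q$ commute, and $J$ annihilates $M[\mathfrak n]=M^G$. So $J\cdot M[\mathfrak n^{i+1}]\subset M[\mathfrak n^i]$ for all $i$, and $J^{\#G}M=0$.

Let $b_v\in R_v$ be the upper right entry of the image of $\sigma_v$ under the universal lifting, and put $b=\prod_{v\in\Sigma}b_v\in\Rloc$. The image of $b$ in $R_Q^\square$ lies in $JR_Q^\square$. Thus $b^{\#G}$ annihilates $M_Q^\square(U)/\lambda$ for every $Q$. By Theorem \ref{patching}(2) applied to $\pi_2$, the element $b$ is nilpotent in $\Rloc_C/\lambda$. But the points of Lemma \ref{family}(2), together with the closed point of $C_{v_0}$, define a homomorphism $\Rloc_C/\lambda\to k[[X]]$ that does not kill $b$. This is a contradiction.
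\end{proof}

\section{Deduction of the main theorem}\label{sec:deduction}

\begin{proof}[Proof of Theorem \ref{main}]
By (B1) we may replace $F$ by any good extension. Let $\Sigma_{\mathrm{sp}}$ and $\Sigma_{\mathrm{ord}}$ be the finite sets of places where $\rho$ is special and ordinary, respectively. Apply Proposition \ref{special} to their union, and then Lemma \ref{change}. We may thus assume that there is an automorphic lifting $\pi$ with the same type as $\rho$ at every finite place.

Let $S$ consist of $S_p$ and the places where $\rho$ or $\pi$ ramifies. By (B2), we may also assume that $[F:\Q]$ is even, that every $v\in S$ is trivial, and that $\rho$ and $r(\pi)$ are semistable at every $v\in S$. By (L2), $\rho|_{G_{F_v}}$ and $r(\pi)|_{G_{F_v}}$ lie on a common component $C_v$ for each $v\in S$. So $\rho$ is a $\aQp$-point of $R_C$, and it is automorphic by Theorem \ref{patching}(1).
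\end{proof}

\end{document}
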